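\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{conj}[theor]{Conjecture}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\MM}{\mathbf M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
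\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\nor}{\mathrm{nor}}

\begin{document}
\title{Fields of definition of Hodge loci beyond the non-factor case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\VV$ be a polarizable variation of $\ZZ$-Hodge structure on a smooth quasi-projective variety $S$ defined over a number field. Klingler, Otwinowska and Urbanik proved that the weakly non-factor special subvarieties of $S$ are defined over $\oQ$, and that their Galois conjugates are special if $\VV$ is itself defined over a number field. Under the latter assumption they conjectured the same for all special subvarieties.

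We show that this conjecture is false as stated: a finitely generated field has to replace the number field. We prove the corrected statement, with no assumption on $\VV$, for all special subvarieties which do not lie in a fibre of one of finitely many period maps of level at least two. We also prove it for all special subvarieties whose complementary factors are of Shimura type. This covers every special subvariety of positive period dimension for families of Calabi--Yau threefolds, and for variations of weight two with $h^{2,0}\leq 2$.

If the monodromy group is the derived Mumford--Tate group, we obtain the original conjecture on a dense Zariski-open subset of $S$, for every special subvariety along which each factor of level at least two varies. In the theorem of Klingler, Otwinowska and Urbanik, the assumption on $\VV$ can be dropped at the cost of a single finite extension of the ground field.
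\end{abstract}

\maketitle

\section{Introduction}

\subsection{Special subvarieties}

Throughout, $S$ is a smooth irreducible complex quasi-projective variety and $\VV$ is a polarizable variation of $\ZZ$-Hodge structure ($\ZZ$VHS) on $S$, with filtered algebraic connection $(\cV,F^\bullet,\nabla)$. Subvarieties are closed and irreducible unless stated otherwise.

A subvariety $Y\subset S$ has a generic Mumford--Tate group $\G_Y$. It also has an algebraic monodromy group $\HH_Y$, the identity component of the Zariski closure of the monodromy of $\VV$ on the normalization $Y^\nor$. One calls $Y$ \emph{special}, respectively \emph{weakly special}, if no larger subvariety has the same group $\G_Y$, respectively $\HH_Y$. By the theorem of Cattani, Deligne and Kaplan \cite{CDK}, the special subvarieties are the components of the loci where given rational tensors are Hodge, and they form a countable set.

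We say that $Y$ has \emph{positive period dimension} if $\HH_Y\neq 1$. It is \emph{weakly non-factor} if there is no subvariety $Z\supset Y$ for which $\HH_Y$ is a strict normal subgroup of $\HH_Z$.

\subsection{Fields of definition}

\subsubsection{Number fields}
The variation $\VV$ is said to be defined over a field $L\subset\CC$ if $S$, $\cV$, $F^\bullet$ and $\nabla$ are. Guided by the consequences of the Hodge conjecture for families over a number field, Klingler, Otwinowska and Urbanik proposed the following.

\begin{conj}[{\cite[Conj.~1.5]{KOU}}, for subvarieties of $S$]\label{conjKOU}
If $\VV$ is defined over a number field $L$, then every special subvariety of $S$ is defined over $\oQ$, and its $\Gal(\oQ/L)$-conjugates are special.
\end{conj}

Voisin \cite{Voisin} had obtained such a statement for the locus of a Hodge class in a geometric family, provided the fixed part along that locus has type $(0,0)$. Saito and Schnell \cite{SS} had shown that a special subvariety containing a $\oQ$-point is defined over $\oQ$. The main result of \cite{KOU} reads:

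\begin{theor}[{\cite[Theor.~1.12 and Lemma~2.5]{KOU}}]\label{thmKOU}
Let $S$ be defined over a number field $L$, and let $Y\subset S$ be weakly special and weakly non-factor. Then $Y$ is special, and:
\begin{itemize}
\item[(a)] $Y$ is defined over $\oQ$;
\item[(b)] if $\VV$ is defined over $L$, the $\Gal(\oQ/L)$-conjugates of $Y$ are special.
\end{itemize}
\end{theor}

Kreutz \cite{Kreutz} later proved that in geometric families the same subvarieties are cut out by de Rham absolute Hodge classes. In a complementary direction, Baldi, Binyamini and Urbanik \cite{BBU} proved that geometric families over $\oQ$ have a dense set of Hodge generic algebraic points.

\subsubsection{Finitely generated fields}
The triple $(\cV,F^\bullet,\nabla)$ retains only the Hodge numbers of a constant Hodge structure. This is enough to defeat both halves of Conjecture~\ref{conjKOU}.

\begin{prop}\label{counter}
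There is a $\ZZ$VHS on $\mathbb P^1-\{0,1,\infty\}$, defined over $\QQ$, with a transcendental special point. There is another one, also defined over $\QQ$, with an algebraic special point whose complex conjugate is not special.
\end{prop}

The examples are elementary and have no bearing on the Hodge conjecture. They suggest the following correction, in which $\VV$ is arbitrary.

\begin{conj}\label{conjnew}
For every $\ZZ$VHS on $S$ there is a finitely generated field of definition $K\subset\CC$ of $S$ such that every special subvariety is defined over $\overline K$, and its $\Gal(\overline K/K)$-conjugates are special.
\end{conj}

The point is that a single field $K$ should serve for all the special subvarieties.

\subsection{Main results}

Let $\fg_Y$ and $\fh_Y$ be the Lie algebras of $\G_Y^\der$ and $\HH_Y$. They are semisimple over $\QQ$ and carry Hodge structures of weight zero, and $\fh_Y$ is an ideal of $\fg_Y$. Simple factors are always taken over $\QQ$. A simple factor has \emph{level one} if its Hodge types lie in $\{(-1,1),(0,0),(1,-1)\}$, so that it defines a Shimura datum. Otherwise it has \emph{higher level}. We write
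\begin{equation}\label{decomp}
\fh_Y=\fa_Y\oplus\fs_Y,\qquad \fg_Y=\fh_Y\oplus\fb_Y\oplus\fc_Y,
\end{equation}
where $\fa_Y,\fb_Y$ collect the factors of higher level and $\fs_Y,\fc_Y$ those of level one.

The Hodge structure on $\fc_S$ is locally constant. It is therefore given by a point $x_S$ of a connected Shimura variety $X_S$, which we choose once and for all. We let $k_S\subset\CC$ be the algebraic closure of the field of definition of $x_S$. If $\fc_S=0$ then $X_S$ is a point and $k_S=\oQ$.

\begin{defi}\label{defs}
A subvariety $Y\subset S$ is:
\begin{itemize}
\item[(1)] \emph{essentially non-factor} if, whenever $Z\supset Y$ and $\HH_Y$ is normal in $\HH_Z$, all simple factors of $\fh_Z/\fh_Y$ have level one;
\item[(2)] \emph{contracted} in $S$ if $\fh_Y$ projects to zero in some simple factor of $\fa_S$, that is, if the period map of that factor is constant along $Y$.
\end{itemize}
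\end{defi}

A weakly non-factor subvariety is essentially non-factor. So is any $Y$ for which the centralizer $\fz$ of $\fh_Y$ in $\fh_S$ satisfies $F^2\fz=0$; the analogue of Voisin's condition would be $F^1\fz=0$. Here is our main result.

\begin{theor}\label{main}
Let $S$ be defined over a number field $L$ and let $\VV$ be any $\ZZ$VHS on $S$. There is a partition of $S$ into smooth irreducible locally closed subvarieties $S_1,\dots,S_r$ defined over $\oQ$, and a finitely generated field $K\supset L$ algebraic over the compositum of the $k_{S_j}$, with the following property. Let $Y\subset S$ be a special subvariety satisfying at least one of the conditions:
\begin{itemize}
\item[(i)] $Y$ is essentially non-factor;
\item[(ii)] $Y$ does not lie in the closure of a contracted subvariety of any $S_j$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $Y$ is defined over $\overline K$; more precisely, it is defined over $k_{S_j}\subset\overline K$, where $S_j$ contains the generic point of $Y$;
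\item[(b)] the $\Gal(\overline K/K)$-conjugates of $Y$ are special.
\end{itemize}
\end{theor}

Condition (i) weakens the hypothesis of Theorem~\ref{thmKOU}. Condition (ii) says that Conjecture~\ref{conjnew} holds outside the fibres of \emph{finitely many} period maps, each attached to a simple factor of higher level. By contrast, the special subvarieties which are not weakly non-factor can form infinitely many product families, as they already do for the moduli of abelian surfaces.

For two natural classes of variations, only the special subvarieties of zero period dimension remain.

\begin{cor}\label{corCY}
Let $S$ be defined over a number field. Conjecture~\ref{conjnew} holds for all special subvarieties of positive period dimension in each of the following cases:
\begin{itemize}
\item[(1)] $\VV$ is effective of weight two and $h^{2,0}\leq 2$;
\item[(2)] $\VV$ is the third cohomology of a smooth projective family of threefolds with trivial canonical bundle.
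\end{itemize}
\end{cor}

We now return to number fields. The first consequence removes the assumption on $\VV$ from Theorem~\ref{thmKOU}(b).

\begin{cor}\label{cornumber}
Let $S$ be defined over a number field $L$ and let $\VV$ be any $\ZZ$VHS on $S$. There is a finite extension $L'/L$ with the following property. Let $Y$ be a special subvariety which is either weakly non-factor, or essentially non-factor with $\HH_Y=\G_Y^\der$. Then $Y$ is defined over $\oQ$ and its $\Gal(\oQ/L')$-conjugates are special.
\end{cor}

The second gives Conjecture~\ref{conjKOU} itself, on an open set and away from contracted subvarieties, once constant factors are excluded.

\begin{cor}\label{corfull}
Let $S$ be defined over a number field $L$ and suppose that $\HH_S=\G_S^\der$. There are a dense Zariski-open $U\subset S$ and a finite extension $L'/L$ such that every special subvariety which meets $U$ and is not contracted is defined over $\oQ$, and its $\Gal(\oQ/L')$-conjugates are special. If $\VV$ is defined over $L$ one can take $L'=L$.
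\end{cor}

When $\G_S^\ad$ is simple, this applies to every special subvariety of positive period dimension meeting $U$. The maximal strict ones were treated in \cite[Cor.~1.13]{KOU}.

\begin{rem}
We do not prove Conjecture~\ref{conjnew} in full. Our method says nothing about a special point on a curve whose monodromy is simple of higher level. Nor do we know whether $K$ can be taken to be a number field whenever $\HH_S=\G_S^\der$. The problem list in \cite{JS} mentions two recently announced results bearing on isolated special points in geometric families. We have not seen them and do not use them.
\end{rem}

\begin{rem}
When all factors have level one, the results are classical consequences of the theory of canonical models and of the rigidity of period maps, in the spirit of \cite{Faltings}. The general case combines this theory with Theorem~\ref{thmKOU}(a) and with a form of the geometric Zilber--Pink theorem of Baldi--Klingler--Ullmo \cite{BKU} and Baldi--Urbanik \cite{BU}. The link between them is Proposition~\ref{hull}. It places each non-contracted subvariety of a stratum in a weakly non-factor one, adding only factors of level one and creating no new constant factor. This is why finitely many points $x_{S_j}$ suffice.
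\end{rem}

\section{Level one versus higher level, variable versus constant factors}

This section gathers the facts we need on the decomposition \eqref{decomp} and on Shimura varieties. It ends with the two statements from which Theorem~\ref{main} is deduced.

\subsection{Hodge--Lie algebras}

A Hodge--Lie algebra is a Lie algebra $\fl$ in the category of polarizable $\QQ$-Hodge structures of weight zero. We write $\fl^k$ for its part of type $(k,-k)$, and put
\[ d(\fl)=\dim \fl_\CC/F^0\fl. \]

For a subvariety $Z$, the algebras in \eqref{decomp} are subvariations of $\End\VV_\QQ$ on $Z^\nor$. If $Y\subset Z$, a \emph{branch} of $Z$ along $Y$ is a subvariety of $Z^\nor$ mapping onto $Y$. A branch determines inclusions $\HH_Y\subset\HH_Z$ and $\G_Y\subset\G_Z$, and branches can be composed along a chain $Y\subset T\subset Z$. When we say that $\HH_Y$ is normal in $\HH_Z$, we mean that this holds for some branch.

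We use the following standard facts.
\begin{itemize}
\item[(F1)] The group $\HH_Z$ is normal in $\G_Z^\der$ \cite[Theor.~1]{Andre}. By the theorem of the fixed part \cite[Theor.~7.22]{Schmid}, the Hodge structures along $Z$, read in a flat trivialization, lie in one $\HH_Z(\RR)^+$-orbit. In particular the Mumford--Tate group at any point of $Z^\nor$ surjects onto $\G_Z/\HH_Z$.
\item[(F2)] No simple factor of $\fg_Z$ has type $(0,0)$, by minimality of the Mumford--Tate group.
\item[(F3)] Let $Y\subset Z$. By (F1), $\fg_Y$ surjects onto $\fb_Z\oplus\fc_Z$, and $\G_Y=\G_Z$ if and only if $\dim\fg_Y=\dim\fg_Z$. Hence $Y$ is special if and only if $\dim\fg_Y<\dim\fg_Z$ for all $Z\supsetneq Y$.
\item[(F4)] A morphism from a simple Hodge--Lie algebra $\fl$ is zero or injective. So it is zero if the target has type $(0,0)$ and $\fl$ does not. It is also zero if the target has $F^2=0$ and $\fl$ has higher level.
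\end{itemize}

\begin{lem}\label{rigid}
Let $\fl$, $\fl'$ be variations of semisimple Hodge--Lie algebras, admitting integral structures, on a smooth irreducible variety. Suppose that the algebraic monodromy group of $\fl$ is its adjoint group. Then every flat surjective morphism of Lie algebras $f:\fl_\CC\to\fl'_\CC$ is a morphism of variations of $\QQ$-Hodge structure.
\end{lem}

\begin{proof}
Let $\mathbf L,\mathbf L'$ be the adjoint groups at a base point and $\rho,\rho'$ the monodromy representations. After a finite \'etale cover, $\rho$ has Zariski-dense image in $\mathbf L$. The map $f$ is the differential of a morphism $\phi:\mathbf L_\CC\to\mathbf L'_\CC$, and flatness gives $\phi\circ\rho=\rho'$. The graph of $\phi$ is thus the Zariski closure of the rational points $(\rho(\gamma),\rho'(\gamma))$. So $f$ is rational, and it is the only flat surjective morphism of Lie algebras.

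By the theorem of the fixed part, the Deligne torus preserves the space of flat sections of $\Hom(\fl,\fl')$ in each fibre. It also preserves the set of surjective morphisms of Lie algebras. It therefore fixes $f$.
\end{proof}

\subsection{Shimura varieties}

By a connected Shimura variety $X=\Gamma\backslash X^+$ we mean a component, at neat level, of the Shimura variety of an adjoint datum. It carries a variation of Hodge--Lie algebras $\fq_X$, given by the adjoint representation. For a subvariety $C\subset X$, let $\delta(C)$ be the dimension of the derived group of the generic Mumford--Tate group of $\fq_X$ on $C$. Every $C$ lies in a special subvariety $W$ with $\delta(W)=\delta(C)$.

The next statement summarizes the theory of conjugation of Shimura varieties and of their standard principal bundles. It was completed by Borovoi and Milne, building on work of Kazhdan; see \cite{Milne83} and \cite[II.4, II.5 and III.4]{Milne90}.

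\begin{theor}\label{shimura}
Let $X$ be a connected Shimura variety and $\sigma\in\Aut(\CC)$.
\begin{itemize}
\item[(1)] $X$ has a canonical model over a number field, and its special subvarieties are defined over $\oQ$.
\item[(2)] $X^\sigma$ is a connected Shimura variety, compatibly with products, and it is $X$ if $\sigma$ fixes that number field. The algebraic flat bundle of Lie algebras underlying $\fq_{X^\sigma}$ is the $\sigma$-conjugate of the one underlying $\fq_X$.
\item[(3)] The $\sigma$-conjugate of a special subvariety attached to a subgroup $\MM$ is a special subvariety attached to an inner form of $\MM$.
\end{itemize}
\end{theor}

Applying (3) to $\sigma$ and $\sigma^{-1}$ gives, for every subvariety $C\subset X$,
\begin{equation}\label{delta}
\delta(C^\sigma)=\delta(C).
\end{equation}

Let $Z\subset S$ be a subvariety. By (F2), the adjoint group of $\fs_Z$ belongs to a Shimura datum. So there are a connected finite \'etale cover $Z'\to Z^\nor$, a connected Shimura variety $X$, and a holomorphic map
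\[ \Psi:Z'\longrightarrow X\qquad\text{with}\qquad \Psi^*\fq_X\simeq\fs_Z. \]
This map is algebraic by Borel's theorem \cite{Borel}. We call it a \emph{Shimura period map} of $Z$.

\subsection{Regular subvarieties}

For $Y\subset S$, let $\fj_Y$ be the ideal of $\fh_S$ generated by $\fh_Y$. It is the sum of the simple factors whose period map is non-constant along $Y$. Indeed, a factor with finite monodromy is locally constant by (F1). Conversely, the monodromy of a locally constant factor preserves a lattice and a positive definite form, so it is finite. In particular
\begin{equation}\label{contr}
Y\text{ is not contracted}\iff F^2\fj_Y=F^2\fh_S.
\end{equation}

\begin{defi}\label{regular}
A subvariety $Y\subset S$ is \emph{regular} if:
\begin{itemize}
\item[(R1)] $F^2\fh_Y=F^2\fj_Y$;
\item[(R2)] $\codim_SY\geq d(\fj_Y)-d(\fh_Y)$, with strict inequality if $\fj_Y\neq\fh_S$.
\end{itemize}
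\end{defi}

These conditions are unchanged when $S$ is replaced by a finite \'etale cover, or by an open subset meeting $Y$. Let $U\subset S$ be the complement of the Zariski closure of the union of all non-regular subvarieties.

\begin{prop}\label{open}
The open set $U$ is non-empty. It is defined over any finitely generated field over which $\VV$ is defined. It is defined over $\oQ$ if $S$ is.
\end{prop}

\begin{theor}\label{stratum}
Suppose that every subvariety of $S$ is regular, and let $Y\subset S$ be a subvariety which is not contracted.
\begin{itemize}
\item[(a)] If $S$ is defined over $\oQ$ and $Y$ is special, then $Y$ is defined over $k_S$.
\item[(b)] Suppose that $\VV$, the canonical model of $X_S$ and the point $x_S$ are defined over $K_0\subset\CC$. Then $\dim\fg_{Y^\sigma}=\dim\fg_Y$ for all $\sigma\in\Aut(\CC/K_0)$.
\end{itemize}
\end{theor}

\section{Proof of the main results}

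\subsection{Proof of Proposition~\ref{counter}}

Let $\mathbb L$ be the first cohomology of the Legendre family $(E_\lambda)$, and let $E$ be a complex elliptic curve without complex multiplication. Put $\VV=\mathbb L\otimes H^1(E,\ZZ)$. A basis of $H^1(E,\CC)$ adapted to the Hodge filtration identifies $(\cV,F^\bullet,\nabla)$ with two copies of the filtered Gauss--Manin connection of $\mathbb L$, one of them with shifted filtration. So $\VV$ is defined over $\QQ$, whatever $E$ is.

The algebra $\fg_\lambda$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, unless $E_\lambda$ has complex multiplication or is isogenous to $E$, in which case it is smaller. By (F3), these exceptional $\lambda$ are the special points. Choose one with $E_\lambda\simeq E$. If $j(E)$ is transcendental, so is $\lambda$.

Now take $j(E)=1/(2+i)$, so that $\lambda$ is algebraic. Neither $E$ nor $E_{\bar\lambda}$ has complex multiplication, as their $j$-invariants are not integral. Above the prime $2+i$, the curve $E$ has potentially multiplicative reduction and $E_{\bar\lambda}$ has potentially good reduction. Hence they are not isogenous, and $\bar\lambda$ is not special. \qed

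\subsection{Conjugation}

The first part of the next lemma is the Tannakian argument of \cite[Prop.~3.1]{KOU}.

\begin{lem}\label{conjugate}
Suppose that $\VV$ is defined over $K_0$, and let $\sigma\in\Aut(\CC/K_0)$.
\begin{itemize}
\item[(1)] Being regular, being contracted, and the relation ``$Y\subset Z$ and $\HH_Y$ is normal in $\HH_Z$'' are preserved by $\sigma$.
\item[(2)] If $\Psi$ is a Shimura period map of $Z$, then $\Psi^\sigma$ is a Shimura period map of $Z^\sigma$. Moreover $\dim\fa_{Z^\sigma}=\dim\fa_Z$.
\end{itemize}
\end{lem}

\begin{proof}
By the Riemann--Hilbert correspondence \cite{Deligne70}, $\fh_{Z,\CC}\subset\End\cV_z$ is the Lie algebra of the Tannaka group of the algebraic connection $(\cV,\nabla)$ on the smooth locus of $Z$. Hence $\sigma$ carries the flat subbundle of $\End\cV$ on $Z^\nor$ defined by $\fh_Z$ to the one defined by $\fh_{Z^\sigma}$. It respects brackets and Hodge filtrations. Part (1) follows, using \eqref{contr}.

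For (2), put $\fs'=(\Psi^\sigma)^*\fq_{X^\sigma}$. By Theorem~\ref{shimura}(2), the conjugate of the projection $\fh_Z\to\fs_Z$ is a flat surjection of Lie algebras $\fh_{Z^\sigma,\CC}\to\fs'_\CC$. By Lemma~\ref{rigid} it is a morphism of rational variations on the smooth locus, hence everywhere by continuity. By (F4) it factors through $\fs_{Z^\sigma}$. So $\dim\fs_Z\leq\dim\fs_{Z^\sigma}$. Using $\sigma^{-1}$ we get equality, and therefore $\fs'\simeq\fs_{Z^\sigma}$. Since $\dim\fh_{Z^\sigma}=\dim\fh_Z$, the last assertion follows.
\end{proof}

\begin{lem}\label{descent}
If $S$ and $Z$ are defined over $\oQ$, then so is every Shimura period map $\Psi:Z'\to X$ of $Z$.
\end{lem}

\begin{proof}
The normalization and its finite \'etale cover $Z'$ are defined over $\oQ$. Spread $\Psi$ out to a $\oQ$-morphism $Z'\times B\to X$, with $B$ irreducible and $\Psi=\Psi_{b_0}$ for some $b_0\in B(\CC)$. Let $b\in B(\oQ)$. A path from $b_0$ to $b$ gives a homotopy from $\Psi$ to $\Psi_b$. So the two maps have lifts to $X^+$ which are equivariant for the same homomorphism $\pi_1(Z')\to\Gamma$.

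We obtain two variations on the local system of Lie algebras underlying $\fs_Z$. They coincide, by Lemma~\ref{rigid} applied to the identity. A point of $X^+$ is determined by the Hodge structure it puts on the adjoint representation. Hence $\Psi=\Psi_b$.
\end{proof}

\subsection{Proof of Proposition~\ref{open}}

The non-emptiness of $U$ is a variant of the geometric Zilber--Pink theorems of \cite{BKU} and \cite{BU}. We prove the form we need, working on the period torsor as in \cite{BU}.

After a finite \'etale cover, the monodromy of $\fh=\fh_S$ lies in $H=\HH_S^\ad(\CC)$. Let $\Phi:\widetilde S\to\check D$ be the period map of $\fh$, from the universal cover to the corresponding flag variety of $H$. For an ideal $\fj\subset\fh$, let $H_\fj$ and $\Phi_\fj:\widetilde S\to\check D_\fj$ be the corresponding factors of $H$ and $\Phi$.

We use the Ax--Schanuel theorem of Bakker and Tsimerman \cite[Theor.~1.1]{BT} in the following form. Let $A\subset\widetilde S$ be an irreducible analytic germ, and let $T$ be the Zariski closure of its image in $S$. Then
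\begin{equation}\label{AS}
\dim A+d(\fh_T)\leq\dim T+\dim\Phi(A)^{\mathrm{Zar}}.
\end{equation}
This follows by applying their theorem on the smooth locus of $T$ to the algebraic set $T\times\Phi(A)^{\mathrm{Zar}}$. The same inequality holds with $\Phi$ replaced by $\Phi_\fj$ and $\fh_T$ by its projection to $\fj$.

\medskip\noindent\emph{Step 1: there are finitely many types.}
Define the type of $Y$ to be its dimension together with the $H$-conjugacy class of $(\fh_{Y,\CC},\mu)$, where $\mu$ is the Hodge cocharacter at a smooth point of $Y$. The type determines $\fj_Y$ and whether $Y$ is regular.

The algebra $\fh_\CC$ has finitely many conjugacy classes of semisimple subalgebras $\fn$ \cite{Richardson}. A cocharacter normalizing $\fn$ can be conjugated, within the normalizer of $\fn$, into a fixed maximal torus of that normalizer. This torus has only finitely many cocharacters in the $H$-conjugacy class of $\mu$. So there are finitely many types.

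It is thus enough to show that a type is regular if the subvarieties of that type are Zariski-dense in $S$. Let $(e,\fn,\mu)$ represent such a type, and let $\fj$ be its ideal. Let $F_0\in\check D$ be the filtration defined by $\mu$, and let $O\subset\check D$ be its orbit under the connected group with Lie algebra $\fn$. This orbit is closed. It has dimension $d(\fh_Y)$ for $Y$ of the given type, and it is the product of an orbit $O_\fj\subset\check D_\fj$ with a point.

\medskip\noindent\emph{Step 2: a germ through a Hodge generic point.}
Let $\cP\to S$ be the algebraic $H$-torsor of trivializations of the bundle of Lie algebras defined by $\fh$. The connection gives an algebraic foliation $\cF$ on $\cP$. The Hodge filtration gives an algebraic map $\pi:\cP\to\check D$, whose restriction to each leaf is an $H$-translate of $\Phi$.

For each $Y$ of the given type, (F1) lets us lift a connected analytic open subset of its smooth locus to a submanifold $A_Y$ of a leaf, with $\pi(A_Y)\subset O$. The Zariski closure of $\bigcup A_Y$ has an irreducible component $\Sigma$ which dominates $S$, and $\pi(\Sigma)\subset O$.

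Choose a smooth dense open subset $\Sigma^0\subset\Sigma$ which meets no other component. Shrink it so that $\cF\cap T\Sigma^0$ has constant rank, and so that the differential of each simple factor of $\pi$ has constant rank on this distribution. The distribution is involutive. Some $A_Y$ meets $\Sigma^0$, and is then contained in $\Sigma$. So the distribution has rank at least $e$, and every simple factor of $\fj$ varies along its integral manifolds.

The image of $\Sigma^0$ contains a Hodge generic point of $S$. Take the integral manifold through a point above it, and conjugate $(\fn,\mu)$ suitably. We obtain a smooth germ $A\subset\widetilde S$ at a Hodge generic point, such that $\dim A\geq e$, $\Phi(A)\subset O$, and every simple factor of $\fj$ varies along $A$.

Any subvariety $T$ containing the image of $A$ has $\G_T=\G_S$. So $\fh_T$ is an ideal of $\fh$, and therefore
\begin{equation}\label{contains}
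\fh_T\supset\fj.
\end{equation}

\medskip\noindent\emph{Step 3: condition (R2).}
Let $T$ be the Zariski closure of the image of $A$. By \eqref{AS},
\[ \dim S-e\ \geq\ \codim_ST+d(\fh_T)-\dim O. \]
By \eqref{contains} the right side is at least $d(\fj)-\dim O$. If $\fj\neq\fh$ it is strictly larger, since either $T\neq S$ or $d(\fh_T)=d(\fh)>d(\fj)$.

\medskip\noindent\emph{Step 4: condition (R1).}
Suppose that (R1) fails. By Hodge symmetry, $\fn+F_0^{-1}\fj\neq\fj_\CC$. Put $c=d(\fj)-\dim O$ and consider
\[ I=\{(t,g)\in\widetilde S\times H_\fj:\ \Phi_\fj(t)\in gO_\fj\}. \]
This is a complex manifold of pure dimension $\dim S+\dim H_\fj-c$.

By Griffiths transversality, the differential of $I\to H_\fj$ at $(t,g)$, right-translated to $\fj_\CC$, has image in $\mathrm{Ad}(g)\fn+F_t^{-1}\fj$. This space is conjugate to $\fn+F_0^{-1}\fj$, so the differential is nowhere surjective. By semicontinuity of the fibre dimension, every component of every fibre has dimension greater than $\dim S-c$.

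In particular $A$ lies in an irreducible germ $A'\subset\Phi_\fj^{-1}(O_\fj)$ with $\dim A'>\dim S-c$. But \eqref{AS} for $\Phi_\fj$, together with \eqref{contains}, gives $\dim A'+d(\fj)\leq\dim S+\dim O$. This contradiction proves (R1). Hence $U\neq\emptyset$.

\medskip\noindent\emph{Step 5: fields of definition.}
If $\VV$ is defined over a finitely generated field $K_0$, then $U$ is stable under $\Aut(\CC/K_0)$ by Lemma~\ref{conjugate}(1). So it is defined over $K_0$.

Now assume only that $S$ is defined over $\oQ$. Let $Y$ be a subvariety and $\sigma\in\Aut(\CC/\oQ)$. The smooth loci of $Y$ and $Y^\sigma$ are two $\oQ$-generic fibres of one smooth family $\mathcal Y\to B$ of locally closed subvarieties of $S$, defined over $\oQ$, with $B$ smooth and irreducible. After shrinking $B$ over $\oQ$, this family is a topological fibre bundle, as in the proof of \cite[Prop.~3.2]{KOU}.

The monodromy algebras of the fibres then form a local subsystem of the pull-back of $\fh_S$ to $\mathcal Y$, and so do the ideals they generate. These are subvariations, so their Hodge numbers are constant. Thus $Y$ is regular if and only if $Y^\sigma$ is, and $U$ is defined over $\oQ$. \qed

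\subsection{Enlarging a subvariety}

In this subsection every subvariety of $S$ is assumed to be regular. We write $\fh,\fb,\fc$ for $\fh_S,\fb_S,\fc_S$.

\begin{lem}\label{enlarge}
Let $y$ be a smooth point of a subvariety $Y$. Let $\fm\subset\fh$ be a semisimple Hodge--Lie subalgebra at $y$, with no simple factor of type $(0,0)$. Suppose that $\fm$ contains $\fh_Y$ and every simple factor of $\fh$ not contained in $\fj_Y$. Then there are a subvariety $Z\supset Y$ and a branch along $Y$ for which
\[ \fh_Z=\fm\qquad\text{and}\qquad \codim_SZ=d(\fh)-d(\fm). \]
\end{lem}

\begin{proof}
Let $\MM\subset\HH_S^\ad$ be the connected group with Lie algebra $\fm$. Choose a finite sum $R$ of tensor powers of $\fh$ such that $\MM$ is the pointwise stabilizer of $R^\MM$ \cite[Prop.~3.1]{Deligne82}. For $t$ near $y$, let $h_t$ be the Hodge structure on $\fh$, viewed as a homomorphism from the Deligne torus to $\HH^\ad_{S,\RR}$. As $h_y$ normalizes $\MM$, it defines a Hodge structure on $R^\MM$.

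Let $\Lambda$ be the germ at $y$ of the locus where the inclusion
\[ u:(R^\MM,h_y)\longrightarrow(R,h_t) \]
is a morphism of Hodge structures. It is the Hodge locus of the class $u$ in the variation $\Hom(R^\MM,R)$, the source being constant.

If $t\in\Lambda$, then $h_t$ takes values in the group generated by $\MM(\RR)$ and the image of $h_y$. These homomorphisms factor through a circle, and nearby homomorphisms from a circle to a Lie group are conjugate by an element close to the identity. So $\Lambda$ is the preimage of the germ at $h_y$ of the orbit $\MM(\RR)^+h_y$. This orbit is a complex submanifold of codimension $d(\fh)-d(\fm)$ in the period domain of $\fh$. Every component of $\Lambda$ therefore has at most that codimension in $S$.

Choose a component of $\Lambda$ containing the germ of $Y$. By \cite[Theor.~1.1]{CDK}, it is a local component of a subvariety $Z$ along which $u$ has finite monodromy. It determines a branch for which $\fh_Y\subset\fh_Z\subset\fm$.

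Since $\fj_Z\supset\fj_Y$, the algebra $\fm$ contains every simple factor of $\fh$ outside $\fj_Z$. Using (R2) for $Z$ we get
\[
d(\fh)-d(\fm)=d(\fj_Z)-d(\fm\cap\fj_Z)\leq d(\fj_Z)-d(\fh_Z)\leq\codim_SZ\leq d(\fh)-d(\fm).
\]
Equality holds throughout. The strict case of (R2) forces $\fj_Z=\fh$, and then $d(\fh_Z)=d(\fm)$.

So $\fh_{Z,\CC}$ contains all the $\fm^k$ with $k\neq0$. The subalgebra they generate is an ideal of $\fm_\CC$, and it meets the complexification of every simple factor of $\fm$ non-trivially. The largest ideal of $\fm_\CC$ contained in $\fh_{Z,\CC}$ is defined over $\QQ$, so it is all of $\fm_\CC$.
\end{proof}

\begin{prop}\label{hull}
Let $Y\subset S$ be a subvariety which is not contracted. There are a weakly special, weakly non-factor subvariety $Z\supset Y$ and a branch along $Y$ such that
\[ \fa_Z=\fa_Y\qquad\text{and}\qquad \fg_Z=\fh_Z\oplus\fb\oplus\fc. \]
\end{prop}

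\begin{proof}
Work at a smooth point $y$ of $Y$. By (R1) and \eqref{contr},
\[ F^2\fa_Y=F^2\fh_Y=F^2\fh. \]
Let $\fz$ be the centralizer of $\fa_Y$ in $\fh$. It is a reductive Hodge--Lie algebra with $\fz\cap\fa_Y=0$, so $F^2\fz=0$.

The normalizer of $\fa_Y$ in $\fh$ is $\fa_Y\oplus\fz$. Its complexification contains the element which defines the Hodge grading. Hence the centre of $\fz$ has type $(0,0)$, and the simple ideals of $\fz$ are Hodge substructures. Let $\ft$ be the sum of those simple ideals which do not have type $(0,0)$. Then $\fz/\ft$ has type $(0,0)$.

The algebra $\fs_Y$ and the simple factors of $\fh$ outside $\fj_Y$ lie in $\fz$. By (F2) and (F4) they lie in $\ft$. Lemma~\ref{enlarge}, with $\fm=\fa_Y\oplus\ft$, gives $Z\supset Y$ with
\[ \fa_Z=\fa_Y,\qquad \fs_Z=\ft,\qquad \codim_SZ=d(\fh)-d(\fh_Z). \]

The normalizer of $\fa_Z$ in $\fg_S$ is a variation on $Z^\nor$, which contains $\fh_Z\oplus\fb\oplus\fc$ as an ideal. The quotient is $\fz/\ft$ at our base point, so it has type $(0,0)$ everywhere. By (F4), at any point of $Z^\nor$ we have:
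\begin{itemize}
\item[$(\ast)$] a semisimple Hodge--Lie subalgebra of $\fg_S$ which contains $\fh_Z$ as an ideal, and has no simple factor of type $(0,0)$, lies in $\fh_Z\oplus\fb\oplus\fc$.
\end{itemize}
This applies to $\fg_Z$. As $\fg_Z$ contains $\fh_Z$ and surjects onto $\fb\oplus\fc$ by (F3), we get $\fg_Z=\fh_Z\oplus\fb\oplus\fc$.

Finally, let $T\supset Z$ be such that $\HH_Z$ is normal in $\HH_T$. By $(\ast)$, $\fh_T=\fh_Z$. Since $\fh_Z$ generates $\fh$ as an ideal, (R2) gives $\codim_ST\geq d(\fh)-d(\fh_Z)=\codim_SZ$. So $T=Z$. Hence $Z$ is weakly special and weakly non-factor.
\end{proof}

\subsection{Proof of Theorem~\ref{stratum}}

Let $Z\supset Y$ be given by Proposition~\ref{hull}, and let $\Psi:Z'\to X$ be a Shimura period map of $Z$. Let $Y'\subset Z'$ be a subvariety mapping onto the chosen branch. For a subvariety $T'\subset Z'$, let $C(T')$ be the Zariski closure of $\Psi(T')\times\{x_S\}$ in $X\times X_S$.

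We claim that if $T'\supset Y'$ has image $T$ in $S$, then
\begin{equation}\label{dimension}
\dim\fg_T=\dim\fa_Y+\dim\fb+\delta(C(T')).
\end{equation}
Indeed $\fa_Z\subset\fg_Y\subset\fg_T\subset\fg_Z$. So $\fg_T=\fa_Z\oplus\fr$ with $\fr\subset\fb\oplus(\fs_Z\oplus\fc)$, and $\fr$ surjects onto $\fb$ by (F3). The factors of $\fr$ of higher level map to zero in $\fs_Z\oplus\fc$, by (F4). Those of level one map to ideals of $\fb$ with $F^2=0$, hence to zero. Thus $\fr$ is the direct sum of $\fb$ and of the image of $\fg_T$ in $\fs_Z\oplus\fc$. That image is the derived Lie algebra of the generic Mumford--Tate group of $\fs_Z\oplus\fc$ on $T'$, which has dimension $\delta(C(T'))$. This proves \eqref{dimension}.

\medskip
(a) By Theorem~\ref{thmKOU}(a), $Z$ is defined over $\oQ$. By Lemma~\ref{descent}, so are $Z'\to Z$ and $\Psi$. Let $W\supset C(Y')$ be a special subvariety of $X\times X_S$ with $\delta(W)=\delta(C(Y'))$. It is defined over $\oQ$.

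Let $T'\supset Y'$ be an irreducible component of
\[ \{z\in Z':\ (\Psi(z),x_S)\in W\}. \]
It is defined over the algebraically closed field $k_S$, and so is its image $T$ in $S$. Since $C(Y')\subset C(T')\subset W$, formula \eqref{dimension} gives $\dim\fg_T=\dim\fg_Y$. As $Y$ is special, $Y=T$ by (F3).

\medskip
(b) By Lemma~\ref{conjugate}(2), $\Psi^\sigma$ is a Shimura period map of $Z^\sigma$. Moreover $\sigma$ fixes $X_S$ and $x_S$. So the image of $\fg_{Y^\sigma}$ in $\fs_{Z^\sigma}\oplus\fc$ has dimension $\delta(C(Y')^\sigma)$, which equals $\delta(C(Y'))$ by \eqref{delta}. By (F4),
\[ \dim(\fs_{Y^\sigma}\oplus\fc_{Y^\sigma})\geq\delta(C(Y')). \]

The surjection $\fg_{Y^\sigma}\to\fb$ kills $\fh_{Y^\sigma}$ and the factors of level one, so $\dim\fb_{Y^\sigma}\geq\dim\fb$. Finally $\dim\fa_{Y^\sigma}=\dim\fa_Y$ by Lemma~\ref{conjugate}(2). Adding these relations and using \eqref{dimension} for $Y'$, we find
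\[ \dim\fg_{Y^\sigma}\geq\dim\fg_Y. \]
By Lemma~\ref{conjugate}(1), $Y^\sigma$ is not contracted. The same argument for $Y^\sigma$ and $\sigma^{-1}$ gives the opposite inequality. \qed

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

\noindent\emph{The partition.}
Let $S_1=U$ be given by Proposition~\ref{open}. If $S-S_1$ is non-empty, choose a smooth irreducible open subset of it defined over $\oQ$, and apply the proposition there to get $S_2$. By Noetherian induction this process stops. We obtain a partition $S_1,\dots,S_r$ over $\oQ$ such that every subvariety of each $S_j$ is regular for $\VV_{|S_j}$.

For a subvariety $T\subset S$, write $T^\circ=T\cap S_j$, where $S_j$ contains the generic point of $T$. Then $T$ and $T^\circ$ have the same algebraic monodromy and Mumford--Tate groups.

\medskip\noindent\emph{The field.}
Choose a finitely generated field $K_0\supset L$ over which $\VV$, the $S_j$, the canonical models of the $X_{S_j}$ and the points $x_{S_j}$ are defined. Let $k$ be the algebraic closure of the compositum of the $k_{S_j}$, and put $K=K_0\cap k$. Then $K$ is finitely generated and $\overline K=k$.

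As $K$ is algebraically closed in $K_0$, the fields $K_0$ and $\overline K$ are linearly disjoint over $K$. So every element of $\Gal(\overline K/K)$ extends to an element of $\Aut(\CC/K_0)$.

\medskip\noindent\emph{A consequence of (i) or (ii).}
Let $Y$ be as in the theorem. We claim:
\begin{itemize}
\item[$(\ast\ast)$] if $T\supset Y$ and $\HH_Y$ is normal in $\HH_T$, then $T^\circ$ is not contracted in its stratum $S_j$.
\end{itemize}
Under (ii) this is clear. Assume (i), and suppose that $T^\circ$ is contracted. Let $\fl$ be the sum of the simple factors of $\fh_{S_j}$ outside $\fj_{T^\circ}$. One of them has higher level. Apply Lemma~\ref{enlarge} in $S_j$, with $\fm=\fh_T\oplus\fl$, and take the closure in $S$. This gives $Z\supset T$ with $\fh_Z=\fh_T\oplus\fl$. Then $\fh_Y$ is an ideal of $\fh_Z$ and the quotient has a factor of higher level, contrary to (i).

\medskip\noindent\emph{Conclusion.}
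The subvariety $Y^\circ$ is special in its stratum $S_j$. It is not contracted, by $(\ast\ast)$ with $T=Y$. By Theorem~\ref{stratum}(a), $Y$ is defined over $k_{S_j}$. This proves (a).

For (b), it suffices to show that $Y^\sigma$ is special for $\sigma\in\Aut(\CC/K_0)$. Let $T\supset Y$ be such that $\G_{T^\sigma}=\G_{Y^\sigma}$. By (F1), $\HH_{Y^\sigma}$ is normal in $\HH_{T^\sigma}$. By Lemma~\ref{conjugate}(1), $\HH_Y$ is normal in $\HH_T$. By $(\ast\ast)$, Theorem~\ref{stratum}(b) applies to both $Y^\circ$ and $T^\circ$, each in its own stratum. Hence
\[ \dim\fg_T=\dim\fg_{T^\sigma}=\dim\fg_{Y^\sigma}=\dim\fg_Y. \]
As $Y$ is special, $T=Y$. So $Y^\sigma$ is special. \qed

\subsection{Proof of Corollary~\ref{corCY}}

Let $Y$ have positive period dimension, and let $V$ be the complex fibre of $\VV$ at a general point of $Y$. By (F1), the differential of the period map gives a non-zero element $\theta\in\fh_Y^{-1}$. If $Z\supset Y$ and $\fh_Y$ is an ideal of $\fh_Z$, the complementary ideal commutes with $\theta$. By Theorem~\ref{main}, it is thus enough to show that $\theta$ commutes with no non-zero element of $\fh_S^k$ for $k\geq2$.

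In case (1), a polarization gives $\fh_{S,\CC}\subset\mathfrak{so}(V)=\bigwedge^2V$. The part of degree at least two is $\bigwedge^2V^{2,0}$. It is zero or spanned by $\omega_1\wedge\omega_2$, where $\omega_1,\omega_2$ is a basis of $V^{2,0}$. By skew-symmetry, $\theta$ is non-zero on $V^{2,0}$. Therefore
\[ \theta(\omega_1\wedge\omega_2)=\theta\omega_1\wedge\omega_2+\omega_1\wedge\theta\omega_2\neq0. \]

In case (2), we have $\fh_{S,\CC}\subset\mathfrak{sp}(V)=\Sym^2V$. Let $\omega$ span $V^{3,0}$. The operator $\theta$ is cup product with a non-zero Kodaira--Spencer class, and contraction with $\omega$ identifies the space of such classes with $V^{2,1}$. So $\theta\omega\neq0$. The part of degree three is spanned by $\omega^2$, and $\theta(\omega^2)=2\,\omega\cdot\theta\omega\neq0$. A non-zero element of degree two has the form $\omega\cdot v$ with $0\neq v\in V^{2,1}$. Its image under $\theta$ has the non-zero component $\theta\omega\cdot v$ in $\Sym^2V^{2,1}$. \qed

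\subsection{Proof of Corollaries~\ref{cornumber} and \ref{corfull}}

For Corollary~\ref{cornumber}, put $L'=K\cap\oQ$. This is a number field, because $K$ is finitely generated. Every element of $\Gal(\oQ/L')$ extends to an element of $\Gal(\overline K/K)$. By Theorem~\ref{main}(b), it remains to see that $Y$ is defined over $\oQ$.

If $Y$ is weakly non-factor, this is Theorem~\ref{thmKOU}(a). Otherwise $\fg_Y=\fh_Y$. Let $S_j$ contain the generic point of $Y$. The map $\fg_Y\to\fc_{S_j}$ is then zero, and it is surjective by (F3). So $\fc_{S_j}=0$ and $k_{S_j}=\oQ$. We conclude by Theorem~\ref{main}(a).

\medskip
For Corollary~\ref{corfull}, let $U$ be given by Proposition~\ref{open}. Let $K_0\supset L$ be a finitely generated field of definition of $\VV$, with $K_0=L$ if $\VV$ is defined over $L$. Put $L'=K_0\cap\oQ$. Then $U$ is defined over $K_0$ and over $\oQ$, and $\fc_U=0$.

Let $Y$ be a special subvariety which meets $U$ and is not contracted. It is defined over $\oQ$, by Theorem~\ref{stratum}(a) applied to $U$. Every $T\supset Y$ also meets $U$ and is not contracted. So Theorem~\ref{stratum}(b) gives $\dim\fg_{T^\sigma}=\dim\fg_T$ for all such $T$ and all $\sigma\in\Aut(\CC/K_0)$. By (F3), $Y^\sigma$ is special. Every element of $\Gal(\oQ/L')$ extends to such a $\sigma$, which finishes the proof. \qed

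\end{document}
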